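\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\D{{\Delta}}
\def\a{{\mathbf a}}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Symbolic powers and the K\"onig property]{One equality of ordinary and symbolic powers\\ and the K\"onig property\\ of Stanley-Reisner ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stanley-Reisner ideal, symbolic power, K\"onig property, Serre condition, Cohen-Macaulay ideal, Ramsey number}
\subjclass{13F55, 13H10, 05E45}

\begin{abstract}
We consider simplicial complexes $\D$ of arbitrary dimension such that $I_\D^{(m)} = I_\D^m$ for a single $m \ge 2$. If $\D$ satisfies Serre's condition $(S_2)$, we show that $I_\D$ contains a regular sequence of monomials of length $\hgt I_\D$, unless a link of $\D$ belongs to an explicit list of cyclic bands. The list is exact for every $m$. It has six members for $m=4$, two for $m=5$, one for $m=6$ and none for $m \ge 7$. It follows that a Cohen-Macaulay Stanley-Reisner ideal with $I_\D^{(m)} = I_\D^m$ for some $m \ge 3$ is a polarization of an Artinian monomial ideal. Without any condition on $\D$ we prove that the equality implies $\hgt I_\D \le (\dim\D+1)^{m/(m-1)}$, which answers a finiteness question of Trung and Tuan. We also show that the Cohen-Macaulayness of $I_\D^{(2)}$ depends on the characteristic.
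\end{abstract}
\maketitle

\section*{Introduction}

Let $\D$ be a simplicial complex with $n$ vertices and $I_\D$ its Stanley-Reisner ideal. Put $d = \dim\D+1$ and $c = n-d = \hgt I_\D$. The equality of all symbolic powers $I_\D^{(m)}$ with the ordinary powers $I_\D^m$ amounts to the max-flow min-cut property for the minimal nonfaces of $\D$ \cite{HHTZ}. The basic instance of this property is the {\it K\"onig property}: $\D$ has $c$ pairwise disjoint nonfaces or, equivalently, $I_\D$ contains a regular sequence of $c$ monomials. It says that the product of all variables, which always lies in $I_\D^{(c)}$, lies in $I_\D^c$. Thus it is a statement about the exponent $c$, which can be arbitrarily large. General tests for the equality of all powers, such as that of \cite{MN}, also involve exponents that grow with the ideal. \smallskip

The consequences of the equality for one given exponent were worked out by Minh and Trung for $\dim\D = 1$ \cite{MT1} and by Trung and Tuan for $\dim \D = 2$ \cite{TT}. They found only finitely many complexes. Two of them stand out, namely those whose ideals are the edge ideals of the cycles of length 5 and 7. Terai and Trung \cite{TeT} then proved in all dimensions that $I_\D$ is a complete intersection if $I_\D^m$ is Cohen-Macaulay for some $m \ge 3$. The mere equality $I_\D^{(m)} = I_\D^m$ is a much weaker hypothesis, and we are concerned with two questions about it. The first was posed in \cite{TT}. \smallskip

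\noindent{\bf Question 1}. In a fixed dimension, are there only finitely many complexes such that $I_\D^{(m)} = I_\D^m$ for some $m \ge 2$? \smallskip

\noindent{\bf Question 2}. When does the equality for one exponent, independent of $n$ and $d$, force the K\"onig property? \smallskip

For the edge ideal of a graph, the equality means that there is no odd cycle of length at most $2m-1$ \cite{RTY}, and both questions belong to graph theory. Question 1 is then answered by Ramsey's theorem, with good bounds due to Denley \cite{De}. As for Question 2, an unmixed graph without cycles of length 3, 5 and 7 has the K\"onig property \cite{RV}, \cite{CCR}, and so does a Cohen-Macaulay graph without cycles of length 3 and 5 \cite{CCR}. These are the results closest to ours. They rest on the description by odd cycles, which is not available for generators of higher degree. \smallskip

We will answer Question 1 for all complexes, and Question 2 for all complexes with Serre's condition $(S_2)$. The {\it band} $B(n,d)$ is the complex on $\Z/n\Z$ whose facets are the sets of $d$ consecutive residues. Our main result is the following. \smallskip

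\noindent{\bf Theorem}. {\it Let $\D$ be a complex with $(S_2)$ such that $I_\D^{(m)} = I_\D^m$ for some $m \ge 2$. Then $\D$ has the K\"onig property if and only if no link of $\D$ is isomorphic to a band $B(2e+k,e)$ with $k \ge 1$ and
$$(m-1)k < e \le 2k+4.$$
Each of these bands satisfies the hypotheses. In particular, $\D$ has the K\"onig property if $m \ge 7$, and $7$ cannot be replaced by $6$.} \smallskip

The two special complexes of \cite{MT1} and \cite{TT} are $B(5,2)$ and $B(7,3)$. The theorem determines all their analogues in higher dimensions. For $m \ge 4$ there are only six, in all dimensions together. \smallskip

In Section 1 we show that the equality controls nonfaces of every size along short walks in the graph of nonedges. This leads to the bound $c \le d^{m/(m-1)}$ and hence to a positive answer to Question 1. For $m = 2$ the bound is sharp up to a logarithmic factor. \smallskip

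In Section 2 we prove the above theorem. We first use the dual graph to show that a minimal complex without the K\"onig property is a band. We then determine, for each such band, the exponents for which the equality holds. \smallskip

In Section 3 we turn to Cohen-Macaulay ideals. For $m \ge 3$ no exceptional band is Cohen-Macaulay. Therefore a Cohen-Macaulay ideal $I_\D$ with $I_\D^{(m)} = I_\D^m$ is a polarization of an Artinian monomial ideal, as is the case for Cohen-Macaulay bipartite graphs by \cite{HH}. The exponent $m=2$ behaves differently: there are spheres with $I_\D^2$ Cohen-Macaulay and $n > d^{16/15}$. Finally, we give a complex for which the Cohen-Macaulayness of $I_\D^{(2)}$ depends on the characteristic. This settles a problem left open in \cite{MT2}. \smallskip

Our results lead from the equality of powers to the K\"onig property. The Conforti-Cornu\'ejols conjecture \cite{Co} goes in the opposite direction, and we do not settle it.

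\section{Bounds for the number of vertices}

Throughout, $\D$ is a simplicial complex on $[n] = \{1,\ldots,n\}$, every element of $[n]$ is a vertex, and $I_\D \subset R = K[x_1,\ldots,x_n]$ for a field $K$. We keep the notation $d = \dim\D+1$ and $c = n-d$. We write $F+v$ and $F-v$ for $F\cup\{v\}$ and $F\setminus\{v\}$. The link $\lk F$ of a face $F$ is always regarded as a complex on its own vertex set, and $\D = \lk\emptyset$ counts as a link. \smallskip

The complement of a facet in $[n]$ will be called a {\it cofacet}. A set is a nonface exactly when it meets every cofacet. A vector $\a\in\mathbb N^n$ is an {\it $m$-cover} if every cofacet $B$ has weight $\sum_{i\in B}a_i \ge m$. Its {\it degree} is $a_1+\cdots+a_n$. We identify sets with their incidence vectors. As in \cite{HHT}, we have $x^\a \in I_\D^{(m)}$ if and only if $\a$ is an $m$-cover, while $x^\a\in I_\D^m$ if and only if $\a$ dominates a sum of $m$ nonfaces. In the latter case $\a$ has degree at least $2m$.

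\begin{Lemma}\label{link}
If $I_\D^{(m)} = I_\D^m$, then $I_{\lk F}^{(m)} = I_{\lk F}^m$ for every face $F$.
\end{Lemma}

\begin{proof}
Extend an $m$-cover $\a$ of $\lk F$ by the value $m$ on $F$ and by $0$ elsewhere. A cofacet of $\D$ either meets $F$ or contains a cofacet of $\lk F$. So the extension is an $m$-cover of $\D$, and it dominates a sum of nonfaces $N_1,\ldots,N_m$. The sets $N_i\setminus F$ are nonfaces of $\lk F$, and $\a$ dominates their sum.
\end{proof}

A {\it nonedge} is a nonface with two elements. The nonedges form a graph on $[n]$, the {\it nonedge graph} of $\D$. In this section, walks and neighbors refer to this graph.

\begin{Lemma}\label{odd}
Let $I_\D^{(m)} = I_\D^m$ for some $m\ge2$. \par
{\rm (i)} There is no closed walk of odd length at most $2m-1$. \par
{\rm (ii)} The neighbors of any vertex form a face of $\D$.
\end{Lemma}

\begin{proof}
(i) Let $\a$ count the visits of a closed walk of length $2j+1\le 2m-1$ to each vertex. Then $2\a$ is a sum of $2j+1$ nonedges, so $\a$ is a $(j+1)$-cover. Adding $m-j-1$ nonedges we get an $m$-cover of degree $2m-1$, which is impossible. \par
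(ii) Suppose that a minimal nonface $N$ consists of neighbors of $v$, and let $u\in N$. A cofacet which avoids $v$ contains $N$, and every cofacet meets $N$. Hence $N\cup\{v\}$ is a $2$-cover. Adding $m-2$ copies of $\{u,v\}$ gives an $m$-cover $\a$, which must dominate a sum of $m$ minimal nonfaces. Since $a_v = m-1$, one of them avoids $v$ and so equals $N$. After removing $N$ we are left with the monomial $x_u^{m-2}x_v^{m-1}$. Its degree is too small for it to lie in $I_\D^{m-1}$.
\end{proof}

The next lemma ties the nonfaces of all sizes to the nonedge graph. The case $j=1$ is essentially the criterion for delta minors of clutters found by Abdi, Cornu\'ejols and Pashkovich \cite{ACP}.

\begin{Lemma}\label{walk}
Let $I_\D^{(m)} = I_\D^m$ for some $m\ge2$, and let $v_0,\ldots,v_{2j}$ be a walk with $j\le m-1$. If $M$ is a set such that $M+v_i\in\D$ for every even $i$, then $M+v_0+v_{2j}\in\D$.
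\end{Lemma}

\begin{proof}
We use induction on $j$ and then on $|M|$, for all complexes at once. The case $j=0$ is trivial, so let $j\ge1$. The case $M=\emptyset$ follows from Lemma \ref{odd} (i). \par

Suppose that some $z\in M$ has no neighbor on the walk. Then $z$ is not on the walk, and the walk lies in the nonedge graph of $\lk\{z\}$. By Lemma \ref{link}, the induction hypothesis applies to $\lk\{z\}$ and $M-z$, and it gives the assertion. So we may assume that every $z\in M$ has a neighbor $v_i$. The hypothesis on $M$ forces $i$ to be odd. If $j=1$, then $M+v_0+v_2$ consists of neighbors of $v_1$, and Lemma \ref{odd} (ii) applies. \par

Let $j\ge2$. Choose $z\in M$ and a neighbor $v_i$ of $z$. Reversing the walk if necessary, we have $i\le j$. Then $v_0,\ldots,v_i,z$ is a walk of even length $i+1<2j$. We check the hypothesis for this walk and the set $M' = (M-z)+v_{2j}$. The set $M'+v_0$ is a face by induction on $|M|$. For even $l$ with $0<l<i$, the set $M'+v_l$ is a face by the induction hypothesis for $M$ and the shorter walk $v_l,\ldots,v_{2j}$. Finally, $M'+z = M+v_{2j}$ is a face. By induction on $j$, the set $M'+v_0+z = M+v_0+v_{2j}$ is a face.
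\end{proof}

With this lemma we can apply to arbitrary complexes the method of growing neighborhoods, which is familiar for graphs of large odd girth (see \cite{De}).

\begin{Theorem}\label{bound}
Let $\D$ be a simplicial complex such that $I_\D^{(m)} = I_\D^m$ for some $m\ge2$. Then
$$n \le d + d^{\,m/(m-1)}.$$
In particular, $n\le d+d^2$, and each dimension contains only finitely many such complexes.
\end{Theorem}

\begin{proof}
We use induction on $d$. If $d=0$, then $n=0$. Let $d\ge1$ and $t = d^{1/(m-1)}$. Fix a vertex $v$, and let $X_i$ be the set of the end points of the walks of length $i$ starting at $v$. Then $X_{i+1}$ is the set of all neighbors of vertices of $X_i$. \par

Let $i\le m-1$. Any two vertices of $X_i$ are joined by a walk of length $2i$ through $v$. The vertices in even position on this walk belong to $X_i$, because a walk can be prolonged by going back and forth along an edge. Suppose that $M+u\in\D$ for all $u\in X_i$. By Lemma \ref{walk}, this property of $M$ is preserved when we add a vertex of $X_i$ to $M$. Hence $M\cup X_i\in\D$. We apply this to $M=\emptyset$ and to $M=\{z\}$ with $z\notin X_{i+1}$. It follows that $X_i$ is a face and that $\lk X_i$ has the vertex set $[n]\setminus(X_i\cup X_{i+1})$. \par

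Since $|X_0|=1$ and $|X_{m-1}|\le d = t^{m-1}$, there is a least $i$ with $|X_{i+1}|\le t|X_i|$, and $i\le m-2$. For this $i$ the face $X_i$ is nonempty. By Lemma \ref{link} and induction, $\lk X_i$ has at most $(1+t)(d-|X_i|)$ vertices. Therefore
$$n \le |X_i|+|X_{i+1}|+(1+t)(d-|X_i|)\le (1+t)d. \qedhere$$
\end{proof}

\begin{Example}
By a theorem of Kim \cite{Ki}, there are triangle-free graphs with independence number $d\to\infty$ and at least $\gamma d^2/\log d$ vertices, where $\gamma>0$ is a constant. Their edge ideals satisfy $I^{(2)}=I^2$ \cite{RTY}. So for $m=2$, Theorem \ref{bound} is sharp up to a factor of order $\log d$. For any fixed $m$, the graphs of large girth and small independence number constructed by Erd\H os \cite{Er} show that there is no bound linear in $d$.
\end{Example}

\section{Criteria for the K\"onig property}

We call $\D$ a {\it K\"onig complex} if it has $c$ pairwise disjoint nonfaces. Such a complex satisfies $2c\le n$, that is, $n\le 2d$. \smallskip

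The {\it dual graph} of a pure complex has the facets as its vertices, two facets being adjacent if they differ in one element. The ring $R/I_\D$ satisfies Serre's condition $(S_2)$ if and only if $\D$ is pure and all links of dimension at least one are connected (see \cite{Te}). Equivalently, $\D$ is pure and, for every face $F$, the facets containing $F$ induce a connected subgraph of the dual graph. We then say that $\D$ has $(S_2)$. This condition passes to links, and it holds for all Cohen-Macaulay complexes. \smallskip

Let $\D$ have $(S_2)$. An edge of the dual graph joins two facets $G+x$ and $G+y$. We call it a {\it flip} of $x$ and of $y$ with {\it ridge} $G$, and we call $x$ and $y$ {\it partners}. The dual graph is connected, so every vertex either lies in all facets or has a partner. The partner relation defines a graph on the vertices of the second kind. We call its connected components the {\it classes} of $\D$. \smallskip

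A flip exchanges two vertices of the same class. Hence, for a class $V$, the number
$$\delta(V) = |V\setminus F|$$
is the same for all facets $F$. We have $1\le\delta(V)\le |V|-1$, and the numbers $\delta(V)$ add up to $c$.

\begin{Lemma}\label{classes}
Let $\D$ have $(S_2)$. Then $\D$ is K\"onig if and only if $\delta(V)=1$ for every class $V$. In this case the following hold. \par
{\rm (i)} Any two vertices $x\neq y$ of a class $V$ have a flip whose ridge contains $V-x-y$. \par
{\rm (ii)} Any two facets avoiding a vertex $x$ are joined by a path of facets avoiding $x$. \par
{\rm (iii)} Every link of $\D$ is K\"onig.
\end{Lemma}

\begin{proof}
Every class is a nonface, and if $\delta(V)=1$ for all $V$, there are $c$ classes. Conversely, let $N_1,\ldots,N_c$ be disjoint nonfaces. Then every cofacet consists of one vertex from each $N_i$. Hence partners lie in the same $N_i$, each class $V$ is contained in some $N_i$, and $\delta(V)=1$. \par

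For (i), note that each facet containing $V-x-y$ misses exactly one of $x,y$, and that both cases occur. These facets induce a connected graph, so two of different kinds are adjacent. For (ii), let $V$ be the class of $x$. The facets avoiding $x$ are those containing $V-x$, and they induce a connected graph. Statement (iii) holds because every class of a link is contained in a class of $\D$.
\end{proof}

We now describe the minimal complexes which are not K\"onig. Of the equality of powers, this step uses only the absence of triangles of nonedges.

\begin{Theorem}\label{minimal}
Let $\D$ be a complex with $(S_2)$ such that the nonedge graph of every link is triangle-free. Assume that $\D$ is not K\"onig but the links of all its vertices are. Then $d\ge2$, $n\ge 2d-1$ and $\D\cong B(n,d)$.
\end{Theorem}

\begin{proof}
A link of dimension zero has at most two vertices and is therefore K\"onig. So $d\ge2$, and a flip is determined by its ridge. A cone over a K\"onig complex is K\"onig, so every vertex of $\D$ has a partner. \par

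For a vertex $x$ and $y,z\in[n]-x$, write $y\sim_x z$ if $y=z$ or if $y$ and $z$ have a flip whose ridge contains $x$. By Lemma \ref{classes} (i) for $\lk\{x\}$, this is an equivalence relation. Each equivalence class is a single vertex or a class of $\lk\{x\}$. The same lemma for $\lk\{g\}$ gives the following fact. \smallskip

$(*)$ {\it If two flips of $x$, with partners $y\neq z$, have ridges containing a common vertex $g$, then $y$ and $z$ have a flip whose ridge contains $g$ and $x$.} \smallskip

We call $x$ {\it thin} if its flips can be divided into two nonempty groups such that ridges from different groups are disjoint. \smallskip

{\it Step 1: If a class $V$ has no thin vertex, then $\delta(V)=1$.} \par
Let $x\in V$. By $(*)$, all partners of $x$ lie in one equivalence class of $\sim_x$. Let $V_x$ be this equivalence class together with $x$. Then $V_x\subseteq V$. If $y$ is a partner of $x$, every element of $V_x$ other than $y$ is a partner of $y$. Hence $V_x\subseteq V_y$, and by symmetry $V_x=V_y$. Since $V$ is connected by the partner relation, $V_x=V$. As $\lk\{x\}$ is K\"onig, a facet containing $x$ misses at most one element of $V_x$. \smallskip

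{\it Step 2: A thin vertex $x$ has exactly two flips, and their ridges $G,G'$ form a partition of the vertex set of $\lk\{x\}$.} \par
Take ridges $G,G'$ from the two groups. They are disjoint facets of the K\"onig complex $\lk\{x\}$. So no vertex lies in all facets of this link, and each of its classes consists of one vertex of $G$ and one of $G'$. Thus its vertex set is $G\cup G'$. Any further facet of the link meets both $G$ and $G'$, so it cannot be a ridge in either group. \smallskip

{\it Step 3: The two flips of a thin vertex $x$ lie on a cycle of the dual graph.} \par
Let these flips lead from $G+x$ to $G+y$ and from $G'+x$ to $G'+y'$. The facets $G+x$ and $G'+x$ are joined by a path of facets containing $x$. It remains to join $G+y$ and $G'+y'$ by a path of facets avoiding $x$. Two facets avoiding $x$ can be joined in this way whenever they share a vertex $g$. This follows from Lemma \ref{classes} (ii) for $\lk\{g\}$ if $x$ is a vertex of that link, and from $(S_2)$ otherwise. \par
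If $\{x,y\}\in\D$, then $y\in G'$ by Step 2, so our two facets share $y$. The case $\{x,y'\}\in\D$ is symmetric. In the remaining case $\{y,y'\}\in\D$, since there is no triangle of nonedges. A facet containing $\{y,y'\}$ avoids $x$ and meets both $G+y$ and $G'+y'$. \smallskip

{\it Step 4: A partner $y$ of a thin vertex $x$ is thin.} \par
Let $G$ be the ridge of a flip of $x$ and $y$. The cycle of Step 3 both enters and leaves the set of facets containing $y$, so $y$ has at least one other flip. Suppose that such a flip, with partner $z$, has a ridge containing some $g\in G$. Then $x$ has a second flip whose ridge contains $g$. Indeed, if $z=x$ it is the flip just considered, and if $z\neq x$ it is the flip of $x$ and $z$ provided by $(*)$. This contradicts Step 2. So $G$ is disjoint from the ridges of all other flips of $y$. \smallskip

{\it Step 5: All vertices are thin.} \par
By Lemma \ref{classes} there is a class $V$ with $\delta(V)\ge2$. Put $N=|V|$, so that $N\ge3$. By Steps 1 and 4, all vertices of $V$ are thin. By Step 2 we can number their flips as $e_i$, $i\in\Z/N\Z$, in such a way that $e_i$ and $e_{i+1}$ are the two flips of a vertex $x_i\in V$. These two flips are the only edges between the facets containing $x_i$ and the other facets. This has the following consequence. \smallskip

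$(**)$ {\it For a closed walk in the dual graph, the number of passages through $e_i$ has the same parity for all $i$.} \smallskip

By Step 3 and $(**)$, some cycle $Z$ contains all $e_i$. Orient $Z$, and let $f_j$, $j\in\Z/N\Z$, be the flips $e_i$ in their order along $Z$. For $x\in V$, the facets on $Z$ containing $x$ form an arc $A(x)$ bounded by the two flips of $x$. An inclusion $A(x)\subseteq A(x')$ with $x'\neq x$ is impossible, because $x'$ would lie in both ridges of $x$. Exactly one of these arcs begins at $f_j$. Let it end at $f_{j+l_j}$, where $0<l_j<N$. The absence of inclusions gives $l_{j+1}\ge l_j$ for all $j$. Hence all $l_j$ have the same value $l$. After shifting or reversing the numbering of the $e_i$, we have $e_i=f_{il}$. In particular, $l$ is prime to $N$. \par

Suppose that some vertex is not thin, and let $W$ be its class. Then $\delta(W)=1$ by Steps 4 and 1, so the ridge of every $e_i$ contains all but one of the vertices of $W$. The ridges of $e_i$ and $e_{i+1}$ are disjoint. It follows that $W$ has two vertices, which occur alternately in the ridges of $e_0,e_1,e_2,\ldots$. Thus $N$ is even, $N\ge4$ and $l$ is odd. So some $p\in W$ lies in the ridges of $f_0$ and $f_2$ but not in those of $f_1$ and $f_3$. The part of $Z$ between $f_0$ and $f_2$ joins two facets containing $p$. It passes once through $f_1$ and not through $f_3$. We close it up by a path of facets containing $p$. Such a path uses neither $f_1$ nor $f_3$, and so we get a contradiction to $(**)$. \smallskip

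{\it Step 6: $\D$ is a band.} \par
Let $F$ be a facet on $Z$. Write $F=G+x$, where $G$ is the ridge of an edge of $Z$ at $F$. The other flip of $x$ lies on $Z$ as well. If $G'$ is its ridge, then $G'+x$ is a facet on $Z$ disjoint from $G$. Thus, for every $p\in F$, the cycle $Z$ has facets with and without $p$, and therefore it contains both flips of $p$. Every edge of the dual graph at $F$ is a flip of some $p\in F$, so it lies on $Z$. Being connected, the dual graph is equal to $Z$. \par

Each vertex has two flips and each flip belongs to two vertices, so $Z$ has length $n$. Exactly one arc $A(x)$, $x\in[n]$, begins at each edge of $Z$. As in Step 5, there are no inclusions among these arcs, and so they all have the same length. Every facet lies in $d$ arcs. Numbering the vertices in the order in which their arcs begin, we obtain $\D=B(n,d)$. Finally, $n\ge|G|+|G'|+1=2d-1$.
\end{proof}

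It remains to decide which bands satisfy the equality. Their cofacets form circulant clutters. The integrality of the associated polyhedra was studied by Cornu\'ejols and Novick \cite{CN}, and the bands $B(2e+1,e)$, $2\le e\le6$, correspond to five of their minimally nonideal circulants. We need the following result on individual powers.

\begin{Proposition}\label{band}
Let $\D=B(n,d)$ with $d\ge2$ and $n\ge2d-1$. \par
{\rm (i)} $\D$ has $(S_2)$, and the links of its vertices are K\"onig. It is K\"onig if and only if $n=2d$ or $(n,d)=(3,2)$. \par
{\rm (ii)} Assume that $\D$ is not K\"onig, and let $m\ge2$. Then $I_\D^{(m)}=I_\D^m$ if and only if
$$5(d-1)<2n \quad\text{and}\quad (m-1)n<(2m-1)d.$$
In this case $n>2d$.
\end{Proposition}

\begin{proof}
(i) Consecutive facets are adjacent, so the dual graph is connected. The link of $0$ has the $2d-2$ distinct vertices $\pm1,\ldots,\pm(d-1)$. The facets containing $0$ are the intervals $[j-d+1,j]$ with $0\le j<d$, and those containing a given face through $0$ correspond to consecutive values of $j$. This gives $(S_2)$. The pairs $\{i-d,i\}$, $0<i<d$, are $d-1$ disjoint nonfaces of the link, which is therefore K\"onig. \par
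If $n=2d$, the pairs $\{i,i+d\}$ show that $\D$ is K\"onig. The band $B(3,2)$ has a principal ideal. If $n>2d$, then $\D$ is not K\"onig. If $n=2d-1$ and $d\ge3$, every nonface has at least three elements and $3c>n$, so again $\D$ is not K\"onig. \smallskip

(ii) The cofacets are the sets of $c$ consecutive residues. We represent a vector $\a$ of degree $s>0$ by the nondecreasing sequence $(p_i)_{i\in\Z}$ in which every integer $p$ occurs $a_{p \bmod n}$ times. Then $p_{i+s}=p_i+n$, and $\a$ is an $m$-cover if and only if
\begin{equation}\label{gap}
p_{i+m}-p_i\le c \quad\text{for all } i.
\end{equation}
Note also that the second inequality in (ii) can be written as $mn>(2m-1)c$. \par

If $mn\le(2m-1)c$, the sequence $p_i=\lfloor in/(2m-1)\rfloor$ is an $m$-cover of degree $2m-1$, so the equality fails. If $2n\le5(d-1)$, the sequence $p_i=\lfloor in/5\rfloor$ satisfies $p_{i+2}-p_i\le d-1\le c$. It is a $2$-cover of degree $5$ whose support contains no nonedge, and $\{p_0,p_2,p_4\}$ is a nonface. Adding $m-2$ copies of this nonface gives an $m$-cover of degree $3m-1$ with the same support. It cannot dominate a sum of $m$ nonfaces, so the equality fails again. \smallskip

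Now assume both inequalities. The first excludes $n=2d-1$ with $d\ge3$, so $n>2d$ by (i). The second reads $m(n-2d)<n-d$, and hence it remains true for smaller $m$. We use induction on $m$, the case $m=1$ being trivial. Let $\a$ be an $m$-cover of degree $s$. Summing \eqref{gap} over $s$ consecutive indices gives $mn\le sc$. Therefore $s\ge2m$. \smallskip

{\it Case 1:} The support of $\a$ contains a nonedge. Then there are indices $i<j<i+s$ with
$$p_j-p_i\le c \quad\text{and}\quad p_{i+s}-p_j\le c.$$
If $j<i+m$, we replace $j$ by $i+m$. If $j>i+s-m$, we replace $j$ by $i+s-m$. By \eqref{gap}, both inequalities are preserved. Since $s\ge2m$, we now have $i+m\le j\le i+s-m$. A cofacet containing the nonedge $\{p_i,p_j\}$ contains one of the arcs $[p_i,p_j]$ and $[p_j,p_{i+s}]$, so it has weight at least $m+1$. Subtracting this nonedge from $\a$ thus leaves an $(m-1)$-cover. By induction, $x^\a\in I_\D^m$. \smallskip

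{\it Case 2:} The support of $\a$ contains no nonedge. Let $P\subseteq\Z$ be the set of the values $p_i$. No two elements of $P$ have a difference in $[d,c]$. For $u\in P$, let $u^+$ be the next element of $P$, and let $f(u)$ be the largest element of $P$ not exceeding $u+c$. The map $f$ is nondecreasing and commutes with translation by $n$. The interval $(u,f(u)]$ has weight at least $m$, and
$$u^+\le f(u)\le u+d-1.$$
Since $f(u)^+>u+c$ and $2c>n$, we have
\begin{equation}\label{turn}
f\big(f(u)^+\big)\ge u+n.
\end{equation}
In particular, $f^3(u)\ge u+n$. Suppose that this inequality is strict for every $u\in P$. Applying it to $f(u)$ we get $f^4(u)\ge f(u)^++n$, and then \eqref{turn} gives $f^5(u)\ge u+2n$. This contradicts $5(d-1)<2n$. \par

So $f^3(u)=u+n$ for some $u$. We obtain a sequence $(u_k)_{k\in\Z}$ in $P$ with $u_{k+1}=f(u_k)$ and $u_{k+3}=u_k+n$. If $v\in P\cap(u_k,u_{k+1}]$, then $v\ge f(u_{k-1})^+$, and \eqref{turn} yields $v+c\ge f(v)\ge u_{k+2}$. By \eqref{gap} for $1$-covers, any choice of one point of $P$ from each of $(u_0,u_1]$, $(u_1,u_2]$ and $(u_2,u_3]$ is a nonface. These intervals are disjoint modulo $n$, and each has weight at least $m$. Hence $x^\a\in I_\D^m$.
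\end{proof}

We can now prove the main result.

\begin{Theorem}\label{main}
Let $\D$ be a complex with $(S_2)$ such that $I_\D^{(m)}=I_\D^m$ for some $m\ge2$. Then $\D$ is K\"onig if and only if no link of $\D$ is isomorphic to a band $B(2e+k,e)$ with
$$k\ge1 \quad\text{and}\quad (m-1)k<e\le2k+4.$$
Each of these bands has $(S_2)$ and satisfies the equality for the exponent $m$. It is not K\"onig, while all its proper links are.
\end{Theorem}

\begin{proof}
For $(n,d)=(2e+k,e)$, the inequalities of Proposition \ref{band} (ii) become $e\le2k+4$ and $(m-1)k<e$. So the statements about the bands follow from Proposition \ref{band} and Lemma \ref{classes} (iii). By the same lemma, none of these bands is a link of a K\"onig complex with $(S_2)$. \par

Suppose that $\D$ is not K\"onig, and choose a face $F$ which is maximal such that $\lk F$ is not K\"onig. By Lemmas \ref{link} and \ref{odd} (i), all links satisfy the equality and have triangle-free nonedge graphs. Theorem \ref{minimal} shows that $\lk F$ is a band, and Proposition \ref{band} (ii) shows that it is in the list.
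\end{proof}

For $m=2$ and $m=3$ the list is infinite. For larger $m$ it is as follows.
$$\begin{array}{c|l}
m & \text{exceptional links}\\ \hline
4 & B(9,4),\ B(11,5),\ B(13,6),\ B(16,7),\ B(18,8),\ B(23,10)\\
5 & B(11,5),\ B(13,6)\\
6 & B(13,6)\\
\ge7 & \text{none}
\end{array}$$

Trung and Tuan proved that $n\le2d$ if $\D$ is pure and the equality holds for some $m\ge d+1$ \cite[Proposition 1.8]{TT}. Under $(S_2)$ we obtain a stronger conclusion from an exponent which does not depend on the dimension.

\begin{Corollary}\label{seven}
Let $\D$ be a complex with $(S_2)$ such that $I_\D^{(m)}=I_\D^m$ for some $m\ge7$. Then $I_\D$ contains a regular sequence of $\hgt I_\D$ monomials, and $n\le2d$. Both conclusions fail for $B(13,6)$, although its ideal satisfies the equality for all $m\le6$.
\end{Corollary}

\section{Cohen-Macaulay ideals and second powers}

For Cohen-Macaulay complexes only one exceptional link remains, namely the pentagon $B(5,2)$.

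\begin{Proposition}\label{pentagon}
Let $I_\D$ be Cohen-Macaulay and $I_\D^{(m)}=I_\D^m$ for some $m\ge2$. Then $\D$ is K\"onig if and only if no link of $\D$ is a pentagon. If $m\ge3$, then $\D$ is K\"onig.
\end{Proposition}

\begin{proof}
Let $N>2e$. Map each facet of $B(N,e)$ linearly onto the arc of $\mathbb R/N\Z$ that runs through its $e$ vertices. These maps agree on common faces. They define a retraction of $B(N,e)$ onto the cycle with the edges $\{i,i+1\}$. Hence $H_1(B(N,e),K)\neq0$. By Reisner's criterion \cite[Section 5.3]{BH}, such a band can be a link of $\D$ only if $e=2$. In the list of Theorem \ref{main}, $e=2$ forces $k=1$ and $m=2$.
\end{proof}

Let $V_1,\ldots,V_c$ be disjoint nonfaces of $\D$. Consider the substitution which sends $x_v$ to $y_i$ for $v\in V_i$ and sends the remaining variables to $0$. It maps $I_\D$ onto a monomial ideal $J\subset K[y_1,\ldots,y_c]$ containing a power of each $y_i$. Its kernel is generated by $d$ linear forms, which are variables or differences of variables. We call $I_\D$ a {\it polarization} of $J$ if these forms are a regular sequence on $R/I_\D$. This notion includes the usual polarization, and it implies that $I_\D$ and $J$ have the same graded Betti numbers. Such systems of parameters were used by Herzog, Hibi and Moradi \cite{HHM} to study ideals which are assumed to have the K\"onig property. Proposition \ref{pentagon} allows us to drop that assumption.

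\begin{Theorem}\label{CM}
Let $I_\D^{(m)}=I_\D^m$ for some $m\ge3$. The following conditions are equivalent. \par
{\rm (i)} $I_\D$ is Cohen-Macaulay over some field. \par
{\rm (ii)} $I_\D$ is Cohen-Macaulay over every field. \par
{\rm (iii)} $\D$ has disjoint nonfaces $V_1,\ldots,V_c$ such that the number of monomials outside the associated ideal $J$ equals the number of faces of $\D$ with $d$ vertices. \par
\noindent If they hold, $I_\D$ is a polarization of the Artinian monomial ideal $J$.
\end{Theorem}

\begin{proof}
By Proposition \ref{pentagon}, each of the conditions implies that there are disjoint nonfaces $V_1,\ldots,V_c$. For any such choice, the $d$ linear forms above are a system of parameters of $R/I_\D$ with quotient $K[y_1,\ldots,y_c]/J$. The ring $R/I_\D$ is Cohen-Macaulay if and only if the length of this quotient equals the multiplicity of $R/I_\D$, and then the forms are a regular sequence \cite[Section 4.7]{BH}. The length and the multiplicity are the two numbers in (iii), and neither depends on $K$.
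\end{proof}

\begin{Corollary}
If $R/I_\D$ is Gorenstein and $I_\D^{(m)}=I_\D^m$ for some $m\ge3$, then $I_\D$ is a complete intersection.
\end{Corollary}

\begin{proof}
The ideal $J$ of Theorem \ref{CM} is an Artinian Gorenstein monomial ideal. So it is generated by powers of $y_1,\ldots,y_c$, and $I_\D$ has $c$ generators as well.
\end{proof}

For $m\ge3$, a Cohen-Macaulay complex with $I_\D^{(m)}=I_\D^m$ has at most $2d$ vertices by Proposition \ref{pentagon}. For $m=2$ there is no linear bound, even if $I_\D^2$ itself is Cohen-Macaulay.

\begin{Proposition}\label{spheres}
For every $d\ge3$ there is a simplicial $d$-polytope with more than $d^{16/15}$ vertices such that $I_\D^2$ is Cohen-Macaulay for its boundary complex $\D$.
\end{Proposition}

\begin{proof}
Hoang and Trung \cite{HT} proved that the edge ideal of a triangle-free Gorenstein graph has a Cohen-Macaulay square. So it suffices to find a polytope whose boundary is a flag complex with a triangle-free nonedge graph. Degrees, neighbors and distances will refer to this graph. \par

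Let $a,b$ be vertices of such a complex at distance at least $4$. The stellar subdivision of the edge $\{a,b\}$ is again the flag boundary complex of a $d$-polytope. Its nonedge graph is obtained by adding $\{a,b\}$ and a new vertex joined to all former neighbors of $a$ and of $b$. By the assumption on the distance, this graph is still triangle-free. \par

We start from the cross-polytope, which has $2d$ vertices of degree $1$, and proceed in rounds. Suppose that all degrees are at most $D=4^{t-1}$ at the beginning of round $t$, and call the vertices and nonedges present at that time old. As long as possible, we choose two old vertices $a,b$ which have not yet been used in this round and have current distance at least $4$, and we subdivide $\{a,b\}$. Denote the new vertex by $s(a)=s(b)$. Throughout the round, every nonedge is either a subdivided pair or joins one of $u,s(u)$ to one of $v,s(v)$ for an old nonedge $\{u,v\}$. Hence all degrees stay at most $4D=4^t$. \par

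When the round ends, the unused old vertices lie in a ball of radius $3$, so there are at most $2\cdot64^t$ of them. If $3\cdot64^t\le d$, they form at most one third of the old vertices, and the round multiplies the number of vertices by at least $4/3$. We perform $T=\lfloor\log_{64}(d/3)\rfloor$ rounds. Since $(4/3)^{15}>64$ and $64^T>d/192$, the final number of vertices is at least
$$2d\,(4/3)^T>2d\,(d/192)^{1/15}>d^{16/15}. \qedhere$$
\end{proof}

We end with the influence of the base field on second powers. For $\dim\D=2$, the classification in \cite{TT} shows that the Cohen-Macaulayness of $I_\D^2$ is independent of the characteristic. The corresponding problem for $I_\D^{(2)}$ was left open in \cite{MT2}. By \cite[Theorem 3.4]{TT}, if $\dim\D=2$, then $I_\D^{(2)}$ is Cohen-Macaulay if and only if $I_\D$ is Cohen-Macaulay and the following three conditions hold. \smallskip

(a) The stars of any two vertices intersect in a connected complex of positive dimension. \par
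(b) If $\{u,v\},\{u,w\}\in\D$ and $\{v,w\}\notin\D$, some vertex $t$ gives two triangles $\{u,v,t\}$ and $\{u,w,t\}$ of $\D$. \par
(c) If three edges of $\D$ form a cycle, they bound a triangle of $\D$, or $\D$ contains a cone over this cycle.

\begin{Example}
Let $\tilde\D$ be the complex on the vertex set $\{0,1\}^9$ whose faces are the sets of at most three vertices with pairwise Hamming distance at most $2$. Let $\D$ be its quotient by the antipodal map. Antipodal vertices are five edges apart. So $\D$ is a two-dimensional simplicial complex on $256$ vertices, $\tilde\D\to\D$ is a double covering, and closed walks of length at most $4$ in $\D$ lift to closed walks. We claim that $I_\D^{(2)}$ is Cohen-Macaulay if and only if $\operatorname{char}K\neq2$. \par

We regard the vertices of $\tilde\D$ as subsets of $\{1,\ldots,9\}$. Translations act transitively on the vertices of $\D$. The link of $\emptyset$ is a connected graph on the subsets with one or two elements. Every edge of $\tilde\D$ is an edge of the cube or lies in a triangle with two edges of the cube, and every square of the cube is filled by two triangles. Hence $\tilde\D$ is simply connected and $H_1(\D,\Z)=\Z/2\Z$. By Reisner's criterion, $I_\D$ is Cohen-Macaulay if and only if $\operatorname{char}K\neq2$. \par

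It remains to check the three conditions. Every cycle of length $3$ bounds a triangle. This gives (c), and also (a) for two vertices which form an edge of $\D$. Any other pair may be taken to be $\emptyset,v$ with $|v|=3$ or $|v|=4$. The intersection of their stars is the graph induced on their common neighbors in $\D$. These are the six nonempty proper subsets of $v$ if $|v|=3$, and the six $2$-subsets of $v$ if $|v|=4$. Both graphs are connected, so (a) holds. In (b) we may take $u=\emptyset$. Then $v$ and $w$ are disjoint nonempty sets with at most two elements each, and we can choose $t=\{i,j\}$ with $i\in v$ and $j\in w$.
\end{Example}

Some hypothesis on $\D$ is needed in Corollary \ref{seven}, as the edge ideals of long odd cycles show. These ideals are not unmixed. We do not know whether there is an absolute constant $m_0$ such that every pure complex with $I_\D^{(m)}=I_\D^m$ for some $m\ge m_0$ is K\"onig.

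\begin{thebibliography}{HHTZ}

\bibitem[ACP]{ACP} A. Abdi, G. Cornu\'ejols and K. Pashkovich, Ideal clutters that do not pack, Math. Oper. Res. 43 (2018), 533--553.

\bibitem[BH]{BH} W. Bruns and J. Herzog, Cohen-Macaulay Rings, revised edition, Cambridge University Press, 1998.

\bibitem[CCR]{CCR} I. D. Castrill\'on, R. Cruz and E. Reyes, On well-covered, vertex decomposable and Cohen-Macaulay graphs, Electron. J. Combin. 23 (2016), arXiv:1505.00060.

\bibitem[Co]{Co} G. Cornu\'ejols, Combinatorial Optimization: Packing and Covering, SIAM, 2001.

\bibitem[CN]{CN} G. Cornu\'ejols and B. Novick, Ideal $0,1$ matrices, J. Combin. Theory Ser. B 60 (1994), 145--157.

\bibitem[De]{De} T. Denley, The independence number of graphs with large odd girth, Electron. J. Combin. 1 (1994), R9.

\bibitem[Er]{Er} P. Erd\H os, Graph theory and probability, Canad. J. Math. 11 (1959), 34--38.

\bibitem[HH]{HH} J. Herzog and T. Hibi, Distributive lattices, bipartite graphs and Alexander duality, J. Algebraic Combin. 22 (2005), 289--302.

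\bibitem[HHM]{HHM} J. Herzog, T. Hibi and S. Moradi, Graded ideals of K\"onig type, Trans. Amer. Math. Soc. 375 (2022), 301--323.

\bibitem[HHT]{HHT} J. Herzog, T. Hibi and N. V. Trung, Symbolic powers of monomial ideals and vertex cover algebras, Adv. Math. 210 (2007), 304--322.

\bibitem[HHTZ]{HHTZ} J. Herzog, T. Hibi, N. V. Trung and X. Zheng, Standard graded vertex cover algebras, cycles and leaves, Trans. Amer. Math. Soc. 360 (2008), 6231--6249.

\bibitem[HT]{HT} D. T. Hoang and T. N. Trung, A characterization of triangle-free Gorenstein graphs and Cohen-Macaulayness of second powers of edge ideals, J. Algebraic Combin. 43 (2016), 325--338.

\bibitem[Ki]{Ki} J. H. Kim, The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$, Random Structures Algorithms 7 (1995), 173--207.

\bibitem[MT1]{MT1} N. C. Minh and N. V. Trung, Cohen-Macaulayness of powers of two-dimensional squarefree monomial ideals, J. Algebra 322 (2009), 4219--4227.

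\bibitem[MT2]{MT2} N. C. Minh and N. V. Trung, Cohen-Macaulayness of monomial ideals and symbolic powers of Stanley-Reisner ideals, Adv. Math. 226 (2011), 1285--1306.

\bibitem[MN]{MN} J. Monta\~no and L. N\'u\~nez-Betancourt, Splittings and symbolic powers of square-free monomial ideals, Int. Math. Res. Not. (2021), arXiv:1809.02308.

\bibitem[RV]{RV} B. Randerath and P. D. Vestergaard, On well-covered graphs of odd girth 7 or greater, Discuss. Math. Graph Theory 22 (2002), 159--172.

\bibitem[RTY]{RTY} G. Rinaldo, N. Terai and K. Yoshida, Cohen-Macaulayness for symbolic power ideals of edge ideals, J. Algebra 347 (2011), 1--22.

\bibitem[Te]{Te} N. Terai, Alexander duality in Stanley-Reisner rings, in: Affine Algebraic Geometry, Osaka University Press, 2007, 449--462.

\bibitem[TeT]{TeT} N. Terai and N. V. Trung, Cohen-Macaulayness of large powers of Stanley-Reisner ideals, Adv. Math. 229 (2012), 711--730.

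\bibitem[TT]{TT} N. V. Trung and T. M. Tuan, Equality of ordinary and symbolic powers of Stanley-Reisner ideals, J. Algebra 328 (2011), 77--93, arXiv:1009.0828.

\end{thebibliography}

\end{document}
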